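\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cov}{\operatorname{Cov}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sT}{{\mathsf T}}
\newcommand{\HS}{{\mathrm{HS}}}
\newcommand{\hS}{\widehat{\Sigma}}
\newcommand{\oS}{\mathring{\Sigma}}
\newcommand{\fS}{\Sigma_{\mathrm{free}}}
\newcommand{\fW}{W_{\mathrm{free}}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ob}{\mathring{\mathbf{b}}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\tY}{\widetilde{Y}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\cG}{\mathcal{G}}
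\newcommand{\cW}{\mathcal{W}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\1}{\mathbf{1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Mixed models with arbitrary variance components]{Principal components in linear mixed models with arbitrary variance components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate every eigenvalue of a MANOVA covariance estimator in a multivariate mixed effects model. The variance components may have any number of spikes, of any size. For Gaussian effects and $p=O(n)$, each eigenvalue lies within $O(n^{-1/2})$ of a deterministic quantile, with the error measured relative to the population covariances. For bounded non-Gaussian effects, all eigenvalues are located simultaneously to within $O(\sqrt{\log n/n})$. Both rates are optimal, and four moments suffice for consistency. We also approximate spectral projections, and show that the outlier equation of Fan, Sun and Wang for boundedly many spikes remains valid for $\ell$ spikes exactly in the range $\ell=o(n)$. The main tool is a dimension-free comparison between each eigenvalue of a Kronecker-structured Gaussian matrix with arbitrary mean and the quantiles of its free model.
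\end{abstract}
\maketitle

\section{Introduction}

When the dimension $p$ is comparable to the sample size $n$, sample principal components differ systematically from their population versions. For independent samples and a few spikes, this discrepancy is well understood \cite{BBP,Paul}. There are also results for a growing number of large spikes \cite{CHP,Dia}, and a theory of exact separation between bulk components \cite{BS}.

In mixed effects models the samples are dependent, and several covariance matrices contribute to each estimator. Fan and Johnstone \cite{FJ} found the bulk eigenvalue law of MANOVA estimators in these models. Outliers were analyzed in \cite{FJS} for isotropic noise, and by Fan, Sun and Wang \cite{FSW} for general noise covariances. The last paper is the closest to ours. It gives first-order limits, without rates, for Gaussian noise and a bounded number of bounded spikes. Its authors expect the Gaussian assumption to be unnecessary, and pose the removal of the restriction on the spikes as an open problem. Recent work includes resolvent approximations away from the real axis for related non-Gaussian models \cite{Dei}, and shrinkage estimation for Gaussian models with bounded variance components \cite{XJ}.

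We remove both restrictions and obtain optimal rates. Theorem \ref{thm:main} is a finite-sample bound for each ordered eigenvalue, with no assumption on the variance components or on $p/n$. Theorem \ref{thm:vec} treats spectral projections. Theorem \ref{thm:out} extends the outlier formulas of \cite{FSW} to $\ell$ spikes, with the sharp eigenvalue error $\sqrt{\ell/n}$. These results are stated in Section \ref{sec:results}, and their sharpness is discussed in Section \ref{sec:pca}.

The proofs rest on a comparison with a free operator, stated in Section \ref{sec:free}. Comparisons of this kind go back to \cite{HT}. The best general ones are the intrinsic freeness inequalities \cite{BBvH,BCSvH} and the universality principle of \cite{BvH}. They cover far more general covariance structures than ours. For a linearization of the present model with bounded covariances and $p\asymp n$, they bound the Hausdorff distance between the two spectra by $n^{-1/4}(\log n)^{3/4}$ for Gaussian entries, and by $n^{-1/6}(\log n)^{2/3}$ for bounded entries. Our bounds are $\sqrt{\log n/n}$ in both cases, and they match the eigenvalues index by index. For a single eigenvalue in the Gaussian case there is no logarithm. One-sided spectral inclusions are known with a small polynomial rate for Kronecker matrices \cite{AEKN}, and with rate $n^{-1/2+o(1)}$ for polynomials in GUE and deterministic matrices \cite{Par}. Local laws for sample covariance matrices \cite{KY,FMPW} reach finer scales, under regularity conditions on the limiting law that we do not impose.

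We interpolate between the random and free models, as in \cite{CGP,BBvH}, and use a cumulant expansion, as in \cite{LP,BvH}. The new point is that the error in a smoothed eigenvalue count is bounded by the \emph{square root} of the number of nearby eigenvalues. Such an error is absorbed by a small shift of the threshold, whatever the shape of the spectrum, and no stability analysis of the fixed-point equations is needed.

\section{Results for the linear mixed model}\label{sec:results}

We observe $Y=X\beta+\sum_{r=1}^kU_r\alpha_r\in\R^{n\times p}$, where the designs $X$ and $U_r\in\R^{n\times n_r}$ are deterministic. We study
\[\hS=Y^\sT BY,\]
where $B$ is symmetric and $BX=0$. Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$.

\subsection{Model assumptions}

\begin{assumption}\label{ass:model}
We have $\alpha_r=Z_rH_r$, where $H_r\in\R^{m_r\times p}$ is deterministic. The entries of the matrices $Z_r\in\R^{n_r\times m_r}$ are all independent, with mean $0$ and variance $1$.
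\end{assumption}

The variance components are $\Sigma_r=H_r^\sT H_r$. Put $d=n+p+\sum_r(n_r+m_r)$. Except in Corollary \ref{cor:moments}, we work in one of two cases, and define $\Lambda(s)$ for $s\ge1$ accordingly:
\begin{equation}\label{eq:Lambda}
\Lambda(s)=\begin{cases}s&\text{if the entries are Gaussian},\\
L^3(s+\sqrt{\log d})&\text{if the entries are bounded by $L$ in absolute value}.\end{cases}
\end{equation}
The error bounds depend on the design through
\[\nu=n\Big(\sum_r\||B|^{1/2}U_r\|\Big)^2.\]
This is bounded under the usual scaling, in which $k$, $\|U_r\|$ and $n\|B\|$ are bounded.

\subsection{The deterministic equivalent}

Let $c_r$ be the matrix obtained from $Z_r$ by replacing its entries with standard circular elements, all free, in a von Neumann algebra with faithful normal trace $\tau$. Define
\[\fS=y^*By,\qquad y=\sum_rU_rc_rH_r.\]
Write $\Tr_\tau=\Tr\otimes\tau$. For a self-adjoint $D\times D$ matrix $w$ over this algebra and $0<t<D$, set
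\[n_+(w)=\Tr_\tau\1_{(0,\infty)}(w),\qquad \gamma_t(w)=\inf\{E:n_+(w-E)\le t\}.\]
Thus $\gamma_t(w)\le E$ if and only if $n_+(w-E)\le t$. If $w$ is an ordinary matrix, then $\gamma_t(w)=\lambda_j(w)$ for $t\in(j-1,j)$. The quantiles that we need can be computed from $2k$ scalar equations. We write $\bb\cdot\Sigma=\sum_rb_r\Sigma_r$.

\begin{proposition}\label{prop:equations}
Let $A\in\R^{p\times p}$ be symmetric. Outside the spectrum of $\fS+A$,
\[(\mathrm{id}\otimes\tau)(z-\fS-A)^{-1}=(z-A+\bb(z)\cdot\Sigma)^{-1},\]
where $(a_r,b_r)_{r\le k}$ is the unique analytic solution, with $a_r\to0$ at infinity, of
\begin{equation}\label{eq:fixed}
a_r=-\Tr\big[\Sigma_r(z-A+\bb\cdot\Sigma)^{-1}\big],\qquad
b_r=-\Tr\Big[U_r^\sT\Big(I+B\sum_sa_sU_sU_s^\sT\Big)^{-1}BU_r\Big].
\end{equation}
Moreover $\Im b_r\ge0$ on $\C^+$, and $b_r'\ge0$ at real points.
\end{proposition}

For $A=0$, these are the equations of \cite{FJ}, with their $a_r$ multiplied by $n_r$. We denote the spectral law of $\fS$ by $\mu$.

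\subsection{Location of all eigenvalues}

\begin{theorem}\label{thm:main}
Let $S\succ0$ satisfy $\Sigma_r\preceq S$ for every $r$, and let $A$ be symmetric. For $s\ge1$ and a universal constant $C$, set
\[\eps=C\nu\,\Lambda(s)\,\frac{\sqrt{n+p}+\Lambda(s)}{n}.\]
Then for each $j\in\{1,\dots,p\}$, with probability at least $1-4e^{-s^2}$,
\begin{equation}\label{eq:main}
\gamma_t(\fS+A-\eps S)\le\lambda_j(\hS+A)\le\gamma_t(\fS+A+\eps S)\qquad\text{for all }t\in(j-1,j).
\end{equation}
\end{theorem}

The case of main interest is $A=0$. If $\|\Sigma_r\|\le K$, then taking $S=KI$ gives $|\lambda_j(\hS)-\gamma_t(\fS)|\le K\eps$. By a union bound over $j$, the empirical spectral law of $\hS$ is within $K\eps$ of $\mu$ in the $\infty$-Wasserstein distance, with probability at least $1-4pe^{-s^2}$. For $\nu,L=O(1)$ and $d=O(n)$, this distance is $O(K\sqrt{\log n/n})$. When there are large spikes, one takes $S$ close to $\sum_r\Sigma_r$, so that a spike enlarges the error only in its own direction.

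\begin{corollary}\label{cor:moments}
Under Assumption \ref{ass:model}, let $n\to\infty$ with $\nu=O(1)$ and $d=O(n)$.
\begin{enumerate}
\item[(a)] Suppose each moment of the entries is uniformly bounded, and fix $\eta,D>0$. For large $n$, \eqref{eq:main} holds for all $j$ with $\eps=n^{-1/2+\eta}$, with probability at least $1-n^{-D}$.
\item[(b)] Suppose the fourth powers of the entries are uniformly integrable. Then \eqref{eq:main} holds for all $j$ with some deterministic $\eps\to0$, with probability tending to $1$.
\end{enumerate}
\end{corollary}

\subsection{Spectral projections}

Let $\mathcal I$ be a compact interval whose endpoints are at distance at least $\delta>0$ from $\supp\mu$. Let $\widehat P$ be the spectral projection of $\hS$ for $\mathcal I$. With $A=0$ in \eqref{eq:fixed}, set
\[m=p\,\mu(\mathcal I),\qquad P=\frac1{2\pi i}\oint(z+\bb(z)\cdot\Sigma)^{-1}dz,\]
where the contour is the positively oriented circle with diameter $\mathcal I$.

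\begin{theorem}\label{thm:vec}
Suppose $\|\Sigma_r\|\le K$ for all $r$, and $K\eps\le\delta/8$. Put $\varrho=K\eps/\delta+1/d$. For any deterministic symmetric $F$ with $\|F\|\le1$, with probability at least $1-12d^2e^{-s^2}$, the projection $\widehat P$ has rank $m$ and
\[|\Tr F(\widehat P-P)|\le Cm\varrho\log(1/\varrho).\]
The constant $C$ is universal.
\end{theorem}

Here $K$ and $\delta$ may depend on $n$, and $F$ may have full rank. For an isolated eigenvalue with eigenvector $\widehat v$, the theorem covers both $\langle u,\widehat v\rangle^2$ and the quantities $\widehat v^\sT\Sigma_r\widehat v$ that define the oracle estimator in \cite{XJ}.

\subsection{Outliers generated by many spikes}

\begin{assumption}\label{ass:spike}
We have $\Sigma_r=\oS_r+\Gamma_r^\sT\Gamma_r$, with $\oS_r\succeq0$ and $\Gamma_r\in\R^{\ell_r\times p}$. The quantities $k$, $p/n$, $\|U_r\|$, $n\|B\|$ and $\|\oS_r\|$ are at most $C_0$.
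\end{assumption}

Stack the $\Gamma_r$ into $\Gamma\in\R^{\ell\times p}$. Let $\mu_0$ and $\ob$ be the law $\mu$ and the functions $\bb$ of the noise model, which has covariances $\oS_r$ and $A=0$. Fix $\delta>0$, and define
\begin{gather*}
\cO_\delta=\{E\in\R:\dist(E,\supp\mu_0)\ge\delta\},\qquad T(z)=z+\ob(z)\cdot\Sigma,\qquad S_E=1+|E|+\Gamma^\sT\Gamma,\\
\iota(E)=p\,\mu_0((E,\infty))-n_+(-E-\ob(E)\cdot\oS),\qquad N_*(E)=\iota(E)+n_+(-T(E)).
\end{gather*}
The equation $\det T(\lambda)=0$ is equivalent to the outlier equation of \cite{FSW}; see Appendix A.3 there. On each gap of $\supp\mu_0$, the function $\iota$ is constant and $T'\succeq I$. Hence $N_*$ is non-increasing and right-continuous on the gap, and drops by $\dim\ker T(\lambda)$ at a root $\lambda$. We say that $\lambda$ \emph{has index} $j$ if $N_*(\lambda)<j\le N_*(\lambda-)$.

\begin{theorem}\label{thm:out}
Under Assumption \ref{ass:spike}, there are $C,c>0$, depending only on $C_0$ and $\delta$, with the following property. Set $\eps_0=\Lambda(s)/\sqrt n$ and $\kappa=\sqrt{\ell/n}+\eps_0$, and suppose $\kappa\le c$. In \eqref{eq:main}, take $A=0$ and $S=C_0+\Gamma^\sT\Gamma$.
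\begin{enumerate}
\item[(a)] If \eqref{eq:main} holds for all $j$, then for every $E\in\cO_\delta$,
\[n_+(-T(E)-C\kappa S_E)\le\#\{j:\lambda_j(\hS)>E\}-\iota(E)\le n_+(-T(E)+C\kappa S_E).\]
\item[(b)] Suppose $\|\Gamma\|\le C_0$, and that \eqref{eq:main} holds for a given $j$. If a root $\lambda\in\cO_\delta$ has index $j$, then $|\lambda_j(\hS)-\lambda|\le C\kappa$. Conversely, if $\lambda_j(\hS)\in\cO_\delta$, then a root with index $j$ lies within $C\kappa$ of it.
\item[(c)] Suppose $\|\Gamma\|\le C_0$. Let $\lambda\in\cO_\delta$ be a root with $\ker T(\lambda)=\R v$ and no other root within $\delta$. Let $\widehat v$ be the unit eigenvector for the eigenvalue of $\hS$ nearest to $\lambda$. For deterministic unit vectors $u,u'$, with probability at least $1-12d^2e^{-s^2}$,
\[\Big|\langle u,\widehat v\rangle\langle u',\widehat v\rangle-\frac{\langle u,v\rangle\langle u',v\rangle}{v^\sT T'(\lambda)v}\Big|\le C\Big(\frac\ell n+\eps_0\log\frac1{\eps_0}\Big).\]
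\end{enumerate}
\end{theorem}

Part (a) places no bound on $\|\Gamma\|$. Theorems \ref{thm:vec} and \ref{thm:out} are deterministic consequences of \eqref{eq:main} for at most $2d+1$ matrices $A$. They therefore hold also in the settings of Corollary \ref{cor:moments}, with $\eps$ and $\eps_0$ replaced by the value given there, and with the probability given there. Case (a) of that corollary includes the model of \cite{FSW}, whose outlier and eigenvector limits are recovered by taking $\ell$ bounded.

\section{Implications for principal components analysis}\label{sec:pca}

\subsection{Bias and aliasing for large spikes}

Suppose there is one spike, of size $\theta$, in $\Sigma_r$, and that its direction is annihilated by every $\oS_s$. In this direction $T(E)$ equals $E+\mathring b_r(E)\theta$, and Theorem \ref{thm:out}(a) allows an error of order $\kappa(1+|E|+\theta)$. If $\hS$ is unbiased for $\Sigma_r$, then $\mathring b_r\to-1$ at infinity. A large spike then gives an outlier that is predicted with relative error $O(\kappa)$, however large $\theta$ is. If $\hS$ is unbiased for another component, then $\mathring b_r(E)$ is typically of order $1/E$, which produces the aliased eigenvalues of order $\pm\sqrt\theta$ described in \cite{FSW}. These are predicted with relative error $O(\kappa\sqrt\theta)$, which for Gaussian effects is small throughout the range $\theta\ll n$.

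\subsection{Sharpness}

In the following examples $k=1$ and $U_1=I$. The first three have Gaussian entries.

\emph{The rate.} Let $\Sigma_1=S=I$. If $p=1$ and $B=I/n$, then $\hS\sim\chi^2_n/n$. If $B=e_1e_1^\sT/n$, then $\lambda_1(\hS)\sim\chi_p^2/n$. So the order $\sqrt{n+p}/n$ in Theorem \ref{thm:main} cannot be improved.

\emph{The logarithm in the simultaneous bound.} Let $p=n/2$, $B=I/n$ and $S=\Sigma_1=\diag(R^{-1},\dots,R^{-p})$. Then $\fS\succeq cS$, so the intervals in \eqref{eq:main} have relative length $O(\eps)$. As $R\to\infty$, the variables $R^j\lambda_j(\hS)$ converge to the squared diagonal entries of the Cholesky factor of $Z_1^\sT Z_1/n$. These are independent, with laws $\chi^2_{n-j+1}/n$. Thus \eqref{eq:main} for all $j$ requires $\eps\gtrsim\sqrt{\log n/n}$.

\emph{The number of spikes.} Let $B=I/n$ and $\oS_1=0$, and let $\Sigma_1$ be a projection of rank $\ell\le n$. The only nonzero root of $\det T$ is $1$, while for large $\ell$ the nonzero eigenvalues of $\hS$ spread over $[(1-\sqrt{\ell/n})^2,(1+\sqrt{\ell/n})^2]$. So the error in Theorem \ref{thm:out}(b) is sharp, and $\ell=o(n)$ is necessary.

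\emph{Moments.} With i.i.d.\ entries of infinite fourth moment, the largest eigenvalue of a sample covariance matrix is unbounded \cite{BSY}.

Two logarithms are not shown to be necessary: the term $\sqrt{\log d}$ in \eqref{eq:Lambda} for a \emph{single} eigenvalue with non-Gaussian entries, and the logarithmic losses in Theorem \ref{thm:vec}. That theorem is also stated in terms of $K$, rather than relative to a matrix $S$. We have not optimized the power of $L$.

\section{Comparison with the free model}\label{sec:free}

The result of this section does not refer to the mixed model. Let $A\in\R^{D\times D}$ be any symmetric matrix. Let $U_r\in\R^{D\times n_r}$ and $V_r\in\R^{D\times m_r}$ have norm at most $1$, and let $\sigma_r>0$. With $Z_r$ as above, set
\begin{equation}\label{eq:W}
W=A+\sum_r\sigma_r(U_rZ_rV_r^\sT+V_rZ_r^\sT U_r^\sT),\qquad\sigma=\sum_r\sigma_r.
\end{equation}
Define $\fW$ by replacing $Z_r$ with $c_r$ and $Z_r^\sT$ with $c_r^*$. In \eqref{eq:Lambda}, $d$ may now be any number that is at least $3$ and at least $\sum_r(n_r+m_r)$. In this section and in the appendices, $C$ and $c$ denote positive universal constants.

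\begin{theorem}\label{thm:free}
For each $j\in\{1,\dots,D\}$ and $s\ge1$,
\[\P\Big[\sup_{t\in(j-1,j)}|\lambda_j(W)-\gamma_t(\fW)|>C\sigma\Lambda(s)\Big]\le2e^{-s^2}.\]
\end{theorem}

The error is thus of the size of a single matrix entry. We prove the theorem using the test functions
\[\theta(x)=(1-x^2)_+,\qquad f(x)=\frac{\int_{-\infty}^x\theta^{200}}{\int_{\R}\theta^{200}},\qquad e(x)=\theta(x)^{201}.\]
Since $|e'|\le Cf'$, we have $e\le C\min(f,1-f)$. So there is $c_1>0$ such that
\begin{equation}\label{eq:sandwich}
\1_{[1,\infty)}\le f-c_1e\le f+c_1e\le\1_{(-1,\infty)}.
\end{equation}
Write $\langle\varphi\rangle=\Tr_\tau\varphi(\fW)$. The next two propositions are proved in Appendices \ref{app:gauss} and \ref{app:bounded}.

\begin{proposition}\label{prop:gauss}
For Gaussian entries, $\sigma\le1$ and $\varphi\in\{f,e\}$,
\[|\E\Tr\varphi(W)-\langle\varphi\rangle|\le C\sigma\big(\sqrt{\langle e\rangle}+1\big).\]
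\end{proposition}

\begin{proposition}\label{prop:bounded}
Suppose the entries are bounded by $L$. If $q\ge\max(2,\log d)$ and $\zeta=\sigma L^3\sqrt q\le1/8$, then
\[\|\Tr f(W)-\langle f\rangle\|_{L^q}\le C\zeta\big(\sqrt{\langle e\rangle}+1\big).\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Write $\gamma_t=\gamma_t(\fW)$, and consider the event
\[\mathcal E=\{|\Tr f(W)-\langle f\rangle|\le c_1\langle e\rangle+1/16\}.\]
On $\mathcal E$, \eqref{eq:sandwich} gives
\[\#\{i:\lambda_i(W)\ge1\}\le n_+(\fW+1)+\tfrac1{16},\qquad\#\{i:\lambda_i(W)>-1\}\ge n_+(\fW-1)-\tfrac1{16}.\]
Fix $t\in[j-\frac78,j-\frac18]$. If we shift $A$ by a scalar so that $\gamma_t=-1$, the first inequality gives $\lambda_j(W)<\gamma_t+2$. If we shift so that $\gamma_t=2$, the second gives $\lambda_j(W)>\gamma_t-3$.

In the Gaussian case, rescale $W$ so that $\sigma$ is a small universal constant. The Poincar\'e inequality and $(f')^2\le Ce$ give $\operatorname{Var}\Tr f(W)\le C\sigma^2\E\Tr e(W)$. By Proposition \ref{prop:gauss} and Markov's inequality, $\P[\mathcal E]\ge3/4$ for either shift. Undoing the scaling, the median of $\lambda_j(W)$ is within $C\sigma$ of $\gamma_t$. Since $\lambda_j(W)$ is a $2\sigma$-Lipschitz function of the entries, Gaussian concentration gives the claimed tail bound for this $t$.

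In the bounded case, take $q=s^2+\log d$ and rescale so that $\zeta$ is a small universal constant. Proposition \ref{prop:bounded} and Markov's inequality give $\P[\mathcal E]\ge1-e^{-q}$ for either shift, which again gives the claim for this $t$.

It remains to bound the oscillation of $\gamma_t$ over $(j-1,j)$. Replace $A,U_r,V_r,\sigma_r$ by $I_N\otimes A$, $I_N\otimes U_r$, $I_N\otimes V_r$, $\sigma_r/\sqrt N$. This leaves the law of $\fW$ unchanged, because $N\times N$ matrices of free circular elements, divided by $\sqrt N$, are again free and circular. Applying the median bound to this Gaussian model shows that $\gamma_t$ varies by at most $C\sigma/\sqrt N$ on each interval $N^{-1}[i-\frac78,i-\frac18]$. Take $N=2^l$. The intervals $j-1+2^{-l}[\frac18,\frac78]$ and $j-2^{-l}[\frac18,\frac78]$, for $l\ge0$, overlap consecutively and cover $(j-1,j)$. The oscillation is therefore at most $C\sigma\sum_l2^{-l/2}$.
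\end{proof}

\section{Proofs for the linear mixed model}\label{sec:proofs}

As for matrices, $n_+$ is monotone in the operator order, additive over direct sums, and invariant under congruence by invertible elements. In particular it can be computed by Schur complements. Write
\[B=|B|^{1/2}J|B|^{1/2},\qquad\tU_r=|B|^{1/2}U_r,\qquad x=\sum_r\tU_rc_rH_r,\]
where $J$ is symmetric and $J^2=I$. Then $\fS=x^*Jx$.

\subsection{Linearization and the fixed-point equations}

We realize each circular element on the full Fock space as $l_\alpha+\tilde l_\alpha^*$, where the $l_\alpha,\tilde l_\alpha$ are creation operators for orthonormal vectors. Collecting creation operators gives
\[\begin{pmatrix}0&x^*\\x&0\end{pmatrix}=\sL+\sL^*,\]
where $\sL$ is block off-diagonal. The relations $l_\alpha^*l_{\alpha'}=\tilde l_\alpha^*\tilde l_{\alpha'}=\delta_{\alpha\alpha'}$ and $l_\alpha^*\tilde l_{\alpha'}=0$ show that, for scalar matrices $K_1,K_2$,
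\begin{equation}\label{eq:LKL}
\sL^*\diag(K_1,K_2)\sL=\diag\Big(\sum_r\Tr(\tU_r^\sT K_2\tU_r)\Sigma_r,\ \sum_r\Tr(\Sigma_rK_1)\tU_r\tU_r^\sT\Big).
\end{equation}
The same relations give
\begin{equation}\label{eq:xnorm}
\|x\|\le(\sqrt n+\sqrt p)\sum_r\|\tU_r\|\|H_r\|.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:equations}]
Let $\cW(z)=\diag(A-z,-J)+\sL+\sL^*$. It is invertible exactly when $\fS+A-z$ is, and the upper left block of $\cG=\cW^{-1}$ is $(\fS+A-z)^{-1}$. The matrix $M=(\mathrm{id}\otimes\tau)\cG$ has the form $\diag(M_1,M_2)$, by the symmetry $c_r\mapsto-c_r$. It satisfies the Dyson equation for operator-valued semicircular elements \cite{Leh,HT},
\begin{equation}\label{eq:dyson}
M^{-1}=\diag(A-z,-J)-\sL^*M\sL.
\end{equation}
(The cited equation applies when the constant term has definite imaginary part, and passes to our case by continuity.) Put $a_r=\Tr\Sigma_rM_1$ and $b_r=\Tr\tU_r^\sT M_2\tU_r$. By \eqref{eq:LKL},
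\[M_1=-(z-A+\bb\cdot\Sigma)^{-1},\qquad M_2=-\Big(J+\sum_sa_s\tU_s\tU_s^\sT\Big)^{-1},\]
which gives \eqref{eq:fixed}. For large $|z|$ and small $(a_r)$, these equations define a contraction, so uniqueness follows by analytic continuation. Finally $\Im M\succeq0$ on $\C^+$, and $M'=(\mathrm{id}\otimes\tau)[\cG\diag(I,0)\cG]\succeq0$ at real points.
\end{proof}

In particular, the law of $\fS+A$ depends on $H_r$ only through $\Sigma_r$.

\subsection{Location of the eigenvalues}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $E\in\R$. Put $A_E=S^{-1/2}(A-E)S^{-1/2}$, $\tY=\sum_r\tU_rZ_rH_rS^{-1/2}$ and $\tilde x=xS^{-1/2}$. For $R>0$, the matrix
\[W=\begin{pmatrix}A_E/R&\tY^\sT\\\tY&-RJ\end{pmatrix}\]
has the form \eqref{eq:W}, with $\sigma=\sqrt{\nu/n}$. With $j_0=n_+(-J)$, taking a Schur complement gives
\[n_+(W)=j_0+n_+(\hS+A-E).\]
Let $u=C\sigma\Lambda(s)$ be the error in Theorem \ref{thm:free}, and choose $R=2u+\sigma(\sqrt n+\sqrt p)$. Then $\|\tilde x\|\le R$ by \eqref{eq:xnorm}, and
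\[n_+(\fW\pm u)=j_0+n_+\big(A_E\pm Ru+\tilde x^*(J\mp u/R)^{-1}\tilde x\big).\]
Since $\|(J\mp u/R)^{-1}-J\|\le2u/R$, the last argument differs from $A_E+\tilde x^*J\tilde x$ by at most $3uR$ in norm. For a suitable constant in the definition of $\eps$, we have $3uR\le\eps$. Hence
\[n_+(\fW+u)\le j_0+n_+(\fS+A+\eps S-E),\qquad n_+(\fW-u)\ge j_0+n_+(\fS+A-\eps S-E).\]

Fix $t\in(j-1,j)$. If $E=\gamma_t(\fS+A+\eps S)$, the first inequality gives $\gamma_{j_0+t}(\fW)\le-u$. By Theorem \ref{thm:free}, with probability at least $1-2e^{-s^2}$ we have $\lambda_{j_0+j}(W)\le0$, that is, $\lambda_j(\hS+A)\le E$. If $E<\gamma_t(\fS+A-\eps S)$, the second inequality gives $\gamma_{j_0+t}(\fW)>u$, and so $\lambda_j(\hS+A)>E$ with the same probability. Monotone limits in $E$ and $t$ complete the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
Let $\omega=\omega(L)$ be the supremum of $\E[\xi^4\1_{|\xi|>L}]$ over all entries $\xi$. Truncate each entry at $L$, then center and standardize it. For large $L$, the new entry $\xi'$ satisfies $|\xi'|\le3L$ and $\E|\xi-\xi'|^4=O(\omega)$. A matrix with at most $d$ rows and columns, and independent centered entries with fourth moments at most $a$, has expected norm at most $Ca^{1/4}\sqrt d$ \cite{Lat}. Hence $\E\|\tY-\tY'\|=O(\omega^{1/4})$ and $\E\|\tY'\|=O(1)$. Outside an event of probability $O(\omega^{1/16})$ that does not depend on $A$, Markov's inequality gives $\|\tY-\tY'\|\le\omega^{1/8}$ and $\|\tY'\|\le\omega^{-1/16}$, and therefore
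\[-3\omega^{1/16}S\preceq\hS-\hS'\preceq3\omega^{1/16}S.\]
Apply Theorem \ref{thm:main} to $\hS'$, with $A\pm3\omega^{1/16}S$ in place of $A$ and $s^2$ a large multiple of $\log n$. For (a), take $L=n^{\eta/4}$ with $\eta<1/2$; then $\omega$ decays faster than any power of $n$. For (b), take $L=\log n$.
\end{proof}

\subsection{Spectral projections}

The idea of reading eigenvectors from the eigenvalues of a perturbed matrix is used in \cite{BCSvH}. Analyticity in the perturbation lets us do this with only a logarithmic loss.

\begin{proof}[Proof of Theorem \ref{thm:vec}]
Work on the event where \eqref{eq:main} holds with $S=KI$, for all $j$ and all $A=\theta F$ with $\theta=i\delta/(8d)$, $i=-d,\dots,d$. For these $\theta$, the spectrum of $\fS+\theta F$ is at distance at least $7\delta/8$ from the endpoints of $\mathcal I$. Hence $\lambda_j(\hS+\theta F)\in\mathcal I$ if and only if $\gamma_t(\fS+\theta F)\in\mathcal I$, for any $t\in(j-1,j)$. It follows that $\widehat P$ has rank $m$, and that
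\[h(\theta)=\Tr[(\hS+\theta F)\widehat P_\theta]-\Tr_\tau[(\fS+\theta F)P_\theta]\]
satisfies $|h(\theta)|\le mK\eps$ at these points. Here $\widehat P_\theta$ and $P_\theta$ are the spectral projections for $\mathcal I$.

For complex $|\theta|\le\delta/4$, both resolvents have norm at most $C/(\delta+|\Im z|)$ on the vertical lines through the endpoints of $\mathcal I$. Integrating the resolvent identity along these lines extends $\widehat P_\theta$ and $P_\theta$ to analytic idempotents of norm at most $C$ and trace $m$. So $h$ is analytic, and
\[h'(\theta)=\Tr F\widehat P_\theta-\Tr_\tau FP_\theta,\qquad|h'(\theta)|\le Cm.\]
Thus $|h|\le Cm\delta$ on the disc, and $|h|\le Cm\delta\varrho$ on $[-\delta/8,\delta/8]$. On this interval, the Taylor polynomial of $h$ of degree $\lceil\log_2(1/\varrho)\rceil$ is within $Cm\delta\varrho$ of $h$. Bernstein's inequality for polynomials gives $|h'(0)|\le Cm\varrho\log(1/\varrho)$. By Proposition \ref{prop:equations}, $h'(0)=\Tr F(\widehat P-P)$.
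\end{proof}

\subsection{Outliers}

Constants now depend on $C_0$ and $\delta$. We follow the finite-rank perturbation method of \cite{BGN,FSW}, but work in the free model and count signs of eigenvalues instead of zeros of a determinant. The factorization \eqref{eq:factor} is of the kind that underlies Lehner's formula \cite{Leh}.

\begin{lemma}\label{lem:spike}
Let $\kappa_0=\sqrt{\ell/n}\le c$. For $E\in\cO_\delta$ we have $|\mathring b_r(E)|+|\mathring b_r'(E)|\le C$. For every $\theta\in\R$, the number $n_+(\fS+\theta\Gamma^\sT\Gamma-E)-\iota(E)$ lies between the two numbers
\[n_+\big(-T(E)+\theta\Gamma^\sT\Gamma\pm C\kappa_0S_E\big).\]
\end{lemma}

\begin{proof}
Divide $E$ and all covariances by $1+|E|$. This does not change the value of $\ob$. Since $\supp\mu_0$ is bounded by \eqref{eq:xnorm}, it keeps $E$ at a constant distance from the support. So we may assume $|E|\le1$.

Choose $H_r$ to be $\oS_r^{1/2}$ stacked on $\Gamma_r$. Then $x=x_0+\xi\Gamma$, where $x_0$ belongs to the noise model and $\xi=(\tU_1c_1',\dots,\tU_kc_k')$, with $c_r'$ an $n_r\times\ell_r$ matrix of further circular elements. Let $\cW,\cG,M,\sL$ refer to the noise model with $A=0$. At $z=E$, the norms of $\cG$ and $M$ are bounded, and so is that of $M^{-1}$ by \eqref{eq:dyson}. This gives the bounds on $\mathring b_r$ and $\mathring b_r'$.

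\emph{Step 1: Factorization.} By \eqref{eq:dyson}, for $z\notin\supp\mu_0$,
\begin{equation}\label{eq:factor}
\cW=(I+\sL^*M)M^{-1}(I+M\sL).
\end{equation}
The set of $z$ for which $I+M\sL$ is invertible is open. It is also closed in $\C\setminus\supp\mu_0$, because the inverse $\cG(I+\sL^*M)M^{-1}$ is locally bounded. It contains all large $z$, because $M_1\to0$ and hence $\|(M\sL)^2\|\to0$. By connectedness it contains $E$, where the inverse has norm at most $C$. Thus $\cG=\Omega^*M\Omega$ at $z=E$, with $\Omega=(I+\sL^*M)^{-1}$ bounded.

\emph{Step 2: Compression of the resolvent.} Let the columns of $Q$ be an orthonormal basis of the row space of $\Gamma$, viewed in the first block. By \eqref{eq:LKL},
\[\|\sL^*MQ\|^2=\|\sL^*MQQ^\sT M\sL\|\le C\ell/n,\]
so $\Omega Q=Q+O(\kappa_0)$. Let $\xi_+$ be the creation part of $\xi$, viewed in the second block. The Fock relations give
\[\|\xi-\xi_+\|^2=\Big\|\sum_r\ell_r\tU_r\tU_r^\sT\Big\|\le C\ell/n,\qquad\sL^*M\xi_+=0,\qquad\xi_+^*M\xi_+=\ob_\ell,\]
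where $\ob_\ell=\diag(\mathring b_1I_{\ell_1},\dots,\mathring b_kI_{\ell_k})$. Also $\|\xi_+\|\le C$. So $\Omega\xi_+=\xi_+$, and
\[\diag(Q,\xi)^*\,\cG\,\diag(Q,\xi)=\diag(Q^\sT M_1Q,\ob_\ell)+O(\kappa_0).\]
With $\mathsf U=\diag(\Gamma^\sT,\xi)$ and $\kappa_1=C\kappa_0$, it follows that $\mathsf U^*\cG\mathsf U$ lies, in the operator order, between
\begin{equation}\label{eq:compress}
\diag\big(\Gamma(M_1\pm\kappa_1)\Gamma^\sT,\ \ob_\ell\pm\kappa_1\big).
\end{equation}

\emph{Step 3: Counting.} For a symmetric $\ell\times\ell$ matrix $K$, set $\mathsf D(K)=\big(\begin{smallmatrix}0&I\\I&K\end{smallmatrix}\big)$. Its inverse is $\big(\begin{smallmatrix}-K&I\\I&0\end{smallmatrix}\big)$, and $n_+(-\mathsf D(K))=\ell$. For invertible self-adjoint $\mathsf H$, the two Schur complements of $\big(\begin{smallmatrix}\mathsf H&\mathsf V\\\mathsf V^*&-\mathsf D\end{smallmatrix}\big)$ give
\begin{equation}\label{eq:inertia}
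n_+(\mathsf H+\mathsf V\mathsf D^{-1}\mathsf V^*)-n_+(\mathsf H)=n_+(-\mathsf D-\mathsf V^*\mathsf H^{-1}\mathsf V)-\ell.
\end{equation}
Apply this with $\mathsf H=\cW$, $\mathsf V=\mathsf U$ and $\mathsf D=\mathsf D(-\theta I)$. The left side is $n_+(\fS+\theta\Gamma^\sT\Gamma-E)-p\,\mu_0((E,\infty))$. By \eqref{eq:compress}, the right side is at most
\[n_+\big(-\mathsf D(\ob_\ell-\kappa_1-\theta)-\diag(\Gamma(M_1-\kappa_1)\Gamma^\sT,0)\big)-\ell.\]
By \eqref{eq:inertia} with $\mathsf H=(M_1-\kappa_1)^{-1}$ and $\mathsf V=(\Gamma^\sT,0)$, this equals
\[n_+\big((M_1-\kappa_1)^{-1}-\Gamma^\sT(\ob_\ell-\kappa_1-\theta)\Gamma\big)-n_+\big((M_1-\kappa_1)^{-1}\big).\]
For small $\kappa_0$, the matrix $(M_1-\kappa_1)^{-1}$ is within $C\kappa_0$ of $M_1^{-1}=-(E+\ob\cdot\oS)$ and has the same inertia. This proves the upper bound. Changing the sign of $\kappa_1$ proves the lower bound.
\end{proof}

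\begin{proof}[Proof of Theorem \ref{thm:out}]
We use Lemma \ref{lem:spike} with $\delta/4$ in place of $\delta$, and note that $\eps\le C\eps_0$. Let $N_\pm(E)=\iota(E)+n_+(-T(E)\pm C\kappa S_E)$. Applying the lemma at $E\mp C_0\eps$ with $\theta=\pm\eps$, and using the bound on $\mathring b_r'$, gives
\[N_-(E)\le n_+(\fS-\eps S-E)\le n_+(\fS+\eps S-E)\le N_+(E).\]
So \eqref{eq:main} for the index $j$ yields
\begin{equation}\label{eq:implications}
\lambda_j(\hS)>E\ \Rightarrow\ N_+(E)\ge j,\qquad\lambda_j(\hS)\le E\ \Rightarrow\ N_-(E)\le j-1.
\end{equation}
This proves (a).

If $\|\Gamma\|\le C_0$, then all roots and all quantiles are bounded, so we may restrict to $|E|\le C$, where $\|S_E\|\le C$. Since $T'\succeq I$,
\begin{equation}\label{eq:shift}
N_*(E+C\kappa)\le N_-(E)\le n_+(\fS-E)\le N_+(E)\le N_*(E-C\kappa).
\end{equation}
If $\lambda$ has index $j$, then \eqref{eq:implications} shows that $\lambda_j(\hS)\le\lambda+C\kappa$, and that $\lambda_j(\hS)>\lambda-2C\kappa$. If $\lambda_j=\lambda_j(\hS)\in\cO_\delta$, it shows that $N_*(\lambda_j+C\kappa)<j\le N_*(\lambda_j-2C\kappa)$, so a root with index $j$ lies between these two points. This proves (b).

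For (c), \eqref{eq:shift} shows that $p\mu$ has mass $1$ within $C\kappa$ of $\lambda$, and no other mass within $\delta/2$. So Theorem \ref{thm:vec} applies to $\mathcal I=[\lambda-\delta/4,\lambda+\delta/4]$, with $m=1$ and $F=(uu'^\sT+u'u^\sT)/2$. It remains to compute $P$. On the contour, the linearizations of the full model and of the noise model have bounded inverses. They differ by an operator whose range has $\Tr_\tau$-dimension at most $2\ell$, so their inverses differ by at most $C\ell$ in trace norm. Since $\|\tU_r\|^2\le C/n$, we obtain $|b_r-\mathring b_r|\le C\ell/n$. Therefore $(z+\bb\cdot\Sigma)^{-1}=T(z)^{-1}+O(\ell/n)$ on the contour. As $\Im T(z)\succeq\Im z$ on $\C^+$, the only pole of $T^{-1}$ inside the contour is $\lambda$. Its residue is $vv^\sT/(v^\sT T'(\lambda)v)$, and (c) follows.
\end{proof}

\appendix

\section{Derivatives of the test functions}

Call a $C^1$ function $\kappa:\R\to\C$ \emph{local} if $\max(\|\kappa\|_\infty,\|\kappa'\|_\infty)^2\le e(x)$ for all $x\in\supp\kappa$. Such a function satisfies
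\begin{equation}\label{eq:local}
\|\kappa\|_\infty|\kappa(x)|\le e(x),\qquad\Big|\frac{\kappa(x)-\kappa(x')}{x-x'}\Big|^2\le e(x)+e(x').
\end{equation}
Call $\rho:\R\to\C$ \emph{admissible} if $|\rho(x)-a/(x-i)|\le C/(1+x^2)$ for some $|a|\le C$. Local functions are admissible.

\begin{lemma}\label{lem:expansion}
Let $\varphi\in\{f,e\}$ and $1\le l\le5$. There is a complex measure $\varpi$ of total variation at most $C$, on tuples consisting of a local $\kappa$ and admissible $\rho_1,\dots,\rho_{l-1}$, such that for all real symmetric $W$ and $\Delta$,
\[\frac{d^l}{dx^l}\Big|_{x=0}\Tr\varphi(W+x\Delta)=\int\Tr[\kappa(W)\Delta\rho_1(W)\Delta\cdots\rho_{l-1}(W)\Delta]\,d\varpi.\]
For $l=2$, one may take $\rho_1(x)=|\Im z|/(x-z)$ with $z$ non-real and $|z|\le2$.
\end{lemma}

\begin{proof}
Use a dyadic partition of unity on $(-1,1)$ to write $\varphi'=\sum_{n\ge0}g_n$, where $g_n$ is smooth and supported where $\theta\asymp2^{-n}$. Choose a smooth $\chi_n$ that equals $1$ on $\supp g_n$ and is also supported where $\theta\asymp2^{-n}$. We may arrange that
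\[\|g_n\|_{C^{11}}\le C2^{-189n},\qquad\|\chi_n\|_{C^{11}}\le C2^{11n},\qquad e\ge c2^{-201n}\ \text{ on }\supp\chi_n.\]
The $l$th derivative is $\sum_n\Tr[\Delta\,\partial^{l-1}g_n(W)]$, where $\partial$ is the derivative in the direction $\Delta$. Write $g_n=g_n\chi_n^{l-1}$ and apply the Leibniz rule. In each term, at least one of the $l$ factors is not differentiated.

For each differentiated factor $\psi$, use the Helffer--Sj\"ostrand formula
\[\psi(x)=\int(x-z)^{-1}\varpi_\psi(dz),\qquad\int|\Im z|^{-10}\,d|\varpi_\psi|\le C\|\psi\|_{C^{11}},\]
where $\varpi_\psi$ is carried by the non-real points of $\{|z|\le2\}$. Differentiating produces at most five resolvents at $z$, separated by $\Delta$'s. Each term is now a trace in which $l$ copies of $\Delta$ alternate with $l$ functions of $W$. Each of these functions is a non-empty product of resolvents and undifferentiated factors.

Divide every factor $g_n$ or $\chi_n$ by its $C^{11}$ norm, and multiply every resolvent by $|\Im z|^2$. Since $|x-z|\ge c|\Im z||x-i|$, all $l$ functions are then admissible and have $C^1$ norm at most $C$. One of them contains an undifferentiated factor. It becomes local after multiplication by $c2^{-201n/2}$, and we rotate it to the front of the trace. The total weight of the terms with index $n$ is at most $C2^{(-189+44+100.5)n}$, which is summable. For $l=2$, the other function is a single resolvent, for which one factor of $|\Im z|$ suffices.
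\end{proof}

\section{Gaussian entries}\label{app:gauss}

We prove Proposition \ref{prop:gauss}. Discard any $r$ for which $U_r$ or $V_r$ is zero, and put $P_r=U_rU_r^\sT$ and $Q_r=V_rV_r^\sT$.

For $t\in[0,1]$, let $\bW$ be the $N\times N$ block matrix with blocks
\[\bW^{ij}=\delta_{ij}A+\sum_r\sigma_r\big(U_rZ_r^{ij}V_r^\sT+V_r(Z_r^{ji})^\sT U_r^\sT\big).\]
The $Z_r^{ij}$, for $1\le i,j\le N$, are independent, with i.i.d.\ centered Gaussian entries of variance $(1-t)\delta_{ij}+t/N$. Set $\Phi_\varphi(t)=N^{-1}\E\Tr\varphi(\bW)$. Then $\Phi_\varphi(0)=\E\Tr\varphi(W)$. By the asymptotic freeness of independent Gaussian matrices \cite{Voi}, $\Phi_\varphi(1)\to\langle\varphi\rangle$ as $N\to\infty$. Throughout this appendix, $o(1)$ refers to $N\to\infty$ with everything else fixed.

\subsection{A diagonal block of the resolvent}

Fix $t\in(0,1)$ and $z$ with $\eta=\Im z>0$. Let $\bG=(\bW-z)^{-1}$ and $M=\E\bG^{11}$, and define
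\[\mathcal S[M]=\sum_r\sigma_r^2\big(\Tr(Q_rM)P_r+\Tr(P_rM)Q_r\big),\qquad\tG=(\bW^{11}-z-t\mathcal S[M])^{-1}.\]

\begin{lemma}\label{lem:block}
We have $\E\|\bG^{11}-\tG\|^2=o(1)$. For each $r$ and each deterministic $X$ with $\|X\|\le1$,
\[\sigma_r^2\,\E\|U_r^\sT\tG V_r\|_\HS^2\le\frac{1+o(1)}t,\qquad\sigma_r^2\,\E\|U_r^\sT\tG X\tG V_r\|_\HS^2\le\frac{1+o(1)}{t\eta^2}.\]
\end{lemma}

\begin{proof}
Let $\bG^\circ$ be the resolvent of $\bW$ with its first block row and column removed, and let $\mathbf B=(\bW^{j1})_{j\ge2}$. Then $\bG^{11}=(\bW^{11}-z-\mathbf B^\sT\bG^\circ\mathbf B)^{-1}$. Given $\bG^\circ$, the matrix $\mathbf B^\sT\bG^\circ\mathbf B$ has mean $t\mathcal S[N^{-1}\sum_{j\ge2}(\bG^\circ)^{jj}]$, and its entries have variance $O(1/N)$. The average inside $\mathcal S$ differs from $N^{-1}\sum_j\bG^{jj}$ by $O(1/N)$, because the two resolvents differ by a matrix of bounded rank. The latter average has mean $M$, and variance $O(1/N)$ by the Poincar\'e inequality. Since $\|\bG^{11}\|,\|\tG\|\le1/\eta$, the first claim follows.

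Let $\omega=\Tr Q_r\Im M$. For real unit vectors $v$, Jensen's inequality gives $\E\,v^\sT(\Im\bG)v\ge\eta/\E\|(\bW-z)v\|^2$. So $\omega$ is bounded below as $N\to\infty$, and $\E\Tr Q_r\Im\tG=(1+o(1))\omega$. Next,
\[\eta^{-1}\succeq\Im\tG=\tG^*(\eta+t\mathcal S[\Im M])\tG\succeq\eta\,\tG^*\tG+t\sigma_r^2\omega\,\tG^*P_r\tG.\]
The outer inequality gives $\|U_r^\sT\tG\|^2\le1/(t\sigma_r^2\omega\eta)$. Taking the expected trace of the last inequality against $Q_r$ gives
\[\eta\,\E\|\tG V_r\|_\HS^2+t\sigma_r^2\omega\,\E\|U_r^\sT\tG V_r\|_\HS^2\le(1+o(1))\omega.\]
The second term yields the first bound of the lemma. The first term, multiplied by the bound on $\|U_r^\sT\tG\|^2$, yields the second.
\end{proof}

\subsection{The interpolation}

Differentiate $\Phi_\varphi$ using the Gaussian heat equation, and apply Lemma \ref{lem:expansion} with $l=2$. This expresses $\Phi_\varphi'(t)$ as a $\varpi$-integral of
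\begin{equation}\label{eq:heat}
\frac1{2N}\sum_r\sigma_r^2\sum_{i,j}\Big(\frac1N-\delta_{ij}\Big)\E\Big[2\langle U_r^\sT K^{ij}V_r,U_r^\sT R^{ij}V_r\rangle+\Tr P_rK^{ii}\,\Tr Q_rR^{jj}+\Tr Q_rK^{jj}\,\Tr P_rR^{ii}\Big].
\end{equation}
Here $K=\kappa(\bW)$, $R=|\Im z|(\bW-z)^{-1}$ and $\langle X,X'\rangle=\Tr X^\sT X'$. By conjugation we may assume $\eta=\Im z\in(0,2]$. Since $\|K\|,\|R\|\le1$, the quantity \eqref{eq:heat} is bounded uniformly in $N,t,\kappa,z$.

Consider the first term in the bracket. Its part with coefficient $1/N$ contributes $O(N^{-2}\|K\|_\HS\|R\|_\HS)=o(1)$. For its part with coefficient $\delta_{ij}$, exchangeability of the blocks and \eqref{eq:local} give $\E\|K^{11}\|_\HS^2\le\Phi_e(t)$. By Cauchy--Schwarz and Lemma \ref{lem:block}, this part contributes at most $C\sum_r\sigma_r\sqrt{\Phi_e(t)/t}+o(1)$.

Consider the second term; the third is treated in the same way. The average $N^{-1}\sum_j\Tr Q_rR^{jj}$ has variance $o(1)$. So, by exchangeability and Lemma \ref{lem:block}, the contribution for a given $r$ is
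\[-\tfrac12\sigma_r^2\Cov(F_1,F_2)+o(1),\qquad F_1=\Tr P_rK^{11},\quad F_2=\eta\Tr Q_r\tG.\]
The function $F_2$ depends only on the matrices $Z^{11}_{r'}$. Let $\nabla_{r'}$ be the gradient in the standardized entries of $Z_{r'}^{11}$. The Gaussian covariance identity and Cauchy--Schwarz give
\[|\Cov(F_1,F_2)|\le\sum_{r'}\big(\E\|\nabla_{r'}F_1\|^2\big)^{1/2}\big(\E\|\nabla_{r'}F_2\|^2\big)^{1/2}.\]
By Lemma \ref{lem:block},
\[\E\|\nabla_{r'}F_2\|^2\le4\eta^2\sigma_{r'}^2\,\E\|U_{r'}^\sT\tG Q_r\tG V_{r'}\|_\HS^2\le(4+o(1))/t.\]
For $F_1$, let $\mathbf P$ be $P_r$ placed in block $(1,1)$. The derivative of $F_1$ in a direction $\Delta$ is $\Tr\Delta\mathbf T$. In an eigenbasis of $\bW$, the matrix $\mathbf T$ is the entrywise product of $\mathbf P$ with the divided differences of $\kappa$. By \eqref{eq:local}, $\|\mathbf T\|_\HS^2\le2\Tr[e(\bW)\mathbf P^2]$, and so $\E\|\nabla_{r'}F_1\|^2\le8\sigma_{r'}^2\Phi_e(t)$.

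Since $\sum_r\sigma_r^2\le1$, we conclude that \eqref{eq:heat} is at most $C\sigma\sqrt{\Phi_e(t)/t}+o(1)$ in absolute value. Put $m_N=\sup_t\Phi_e(t)\le D$. Dominated convergence in $t$ and $\varpi$ gives
\[\int_0^1|\Phi_\varphi'(t)|\,dt\le C\sigma\sqrt{m_N}+o(1).\]
For $\varphi=e$ this gives $m_N\le\langle e\rangle+C\sigma\sqrt{m_N}+o(1)$, and hence $m_N\le C(\langle e\rangle+1)$ for large $N$. Substituting this bound and letting $N\to\infty$ proves Proposition \ref{prop:gauss}.\qed

\section{Bounded entries}\label{app:bounded}

We prove Proposition \ref{prop:bounded}. Replace each entry $\xi$ by $\sqrt t\,\xi+\sqrt{1-t}\,g$, with independent standard Gaussians $g$, and continue to call the matrix $W$. All estimates below are uniform in $t\in[0,1]$. Let $G=(W-i)^{-1}$ and $m=\Tr e(W)$.

Fix $r$, and write $U=U_r$ and $V=V_r$, with columns $u_a$ and $v_b$. For a function $R$ of $W$, write $R_{uu}=u_a^\sT Ru_a$, $R_{uv}=u_a^\sT Rv_b$ and $R_{vv}=v_b^\sT Rv_b$. We write $\|\cdot\|_s$ for the $\ell^s$ norm over the pairs $(a,b)$. Set
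\[h_U=1+\sigma_r\|GU\|_\HS,\qquad h_V=1+\sigma_r\|GV\|_\HS.\]

\subsection{A bound on the diagonal resolvent entries}

The next lemma says that the resolvent cannot be large on the ranges of both $U$ and $V$. It is related to the regularizing effect of Gaussian perturbations studied in \cite{APSSS}.

\begin{lemma}\label{lem:diag}
There is a random variable $\Xi\ge1$, with $\|\Xi\|_{L^{8q}}\le C$, such that for all $r,a,b$,
\[|G_{uu}|\le\Xi\|Gu_a\|/h_V,\qquad|G_{vv}|\le\Xi\|Gv_b\|/h_U.\]
\end{lemma}

\begin{proof}
Let $u=u_a$, let $\mathbf z$ be row $a$ of $Z_r$ as a column vector, and let $y=\sigma_rV\mathbf z$. Write $W=W^\circ+uy^\sT+yu^\sT$, and let $G^\circ=(W^\circ-i)^{-1}$, which is independent of $\mathbf z$. The resolvent identity gives
\[Gu=(1-y^\sT Gu)\,G^\circ u-G_{uu}\,G^\circ y.\]
If $\Pi$ is the orthogonal projection onto $(G^\circ u)^\perp$, it follows that $\|Gu\|\ge\sigma_r|G_{uu}|\,\|\Pi G^\circ V\mathbf z\|$. The matrix $G-\Pi G^\circ$ has rank at most $3$ and norm at most $2$. Therefore
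\[\|\Pi G^\circ V\mathbf z\|\ge\|GV\|_\HS-4-\eta_a,\qquad\eta_a=\big|\|\Pi G^\circ V\mathbf z\|-\|\Pi G^\circ V\|_\HS\big|.\]
Together with $|G_{uu}|\le\|Gu\|$, this gives $|G_{uu}|h_V\le(2+\sigma(4+\eta_a))\|Gu\|$.

By \cite[Theorem 2.1]{RV}, if $\mathbf z$ has independent standardized entries of sub-Gaussian norm $O(L)$ and $\|X\|\le1$, then $\|X\mathbf z\|-\|X\|_\HS$ has sub-Gaussian norm $O(L^2)$. (For complex $X$, stack its real and imaginary parts.) This applies to $\eta_a$, conditionally on $G^\circ$. Columns are treated in the same way. Let $\eta_{\max}$ be the largest of these at most $d$ deviations, and put $\Xi=2+\sigma(4+\eta_{\max})$. Since $q\ge\log d$, we have $\|\sigma\eta_{\max}\|_{L^{8q}}\le C\sigma L^2\sqrt q\le C$.
\end{proof}

Since $\|Gu_a\|^2=\Im G_{uu}$, the lemma implies
\begin{equation}\label{eq:diagsums}
\|Gu_a\|\le\Xi/h_V,\qquad\sigma_r^2\sum_a|G_{uu}|^2\le\Xi^2h_U^2/h_V^2,
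\end{equation}
and the same with the roles of $U$ and $V$ exchanged. Define $\vartheta=\sigma_r(|G_{uu}G_{vv}|^{1/2}+|G_{uv}|)$. By \eqref{eq:diagsums}, $\sigma_r^2\|G_{uu}G_{vv}\|_2\le\Xi^2$ and $\sigma_r^4\|G_{uv}\|_4^4\le\sigma_r^4\max_a\|Gu_a\|^2\|GV\|_\HS^2\le\Xi^2$. Hence
\begin{equation}\label{eq:vartheta}
\|\vartheta\|_4\le C\Xi,\qquad\|\vartheta\|_\infty\le2\sigma_r.
\end{equation}
If $R=\rho(W)$ with $\rho$ admissible, then $R$ is a bounded multiple of $G$ plus a function of $W$ whose modulus is at most $C\Im G$. So
\begin{equation}\label{eq:admissible}
|R_{uu}|\le C|G_{uu}|,\qquad|R_{vv}|\le C|G_{vv}|,\qquad\sigma_r|R_{uv}|\le C\vartheta,\qquad\sigma_r\|R_{uv}\|_2\le Ch_U.
\end{equation}

\subsection{Derivatives in the entries}

Let $F=\Tr\varphi(W)$, with $\varphi\in\{f,e\}$. Let $\partial^lF$ be its $l$th derivative in the direction $\Delta=\sigma_r(u_av_b^\sT+v_bu_a^\sT)$. Let $\partial_*^lF$ be the supremum of $|\partial^lF|$ over the matrices $W+x\Delta$ with $|x|\le2L$.

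\begin{lemma}\label{lem:derivatives}
We have
\[\|\partial F\|_2+\|\partial^2F\|_2+\|\partial^3F\|_1+\|\partial^4F\|_1\le C\sigma_r\Xi^4\sqrt m,\qquad\|\partial_*^3F\|_2+\|\partial_*^5F\|_1\le C\sigma_r\Xi^4.\]
\end{lemma}

\begin{proof}
Expand each $\Delta$ in Lemma \ref{lem:expansion}. Then $\partial^lF$ is an integral of monomials, each equal to $\sigma_r^l$ times a product of $l$ factors of the types $uu$, $uv$ and $vv$. The types $uu$ and $vv$ occur equally often, and one factor belongs to $K=\kappa(W)$.

Suppose this factor is $K_{uv}$. The monomial is at most $C\sigma_r|K_{uv}|\vartheta^{l-1}$, and $\|K_{uv}\|_2\le\|K\|_\HS\le\sqrt m$. The bounds for $l\le4$ follow from \eqref{eq:vartheta}, with Cauchy--Schwarz when $l=3,4$.

Suppose instead that it is $K_{uu}$; the case $K_{vv}$ is symmetric. Then there is also a factor of type $vv$. As $\kappa$ is supported in $[-1,1]$, we have $|K_{uu}|\le2\|\kappa\|_\infty\|Gu_a\|^2$. Also $\sum_a|K_{uu}|\le\Tr|\kappa|(W)$. So \eqref{eq:local} and \eqref{eq:diagsums} give
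\[\sum_a|K_{uu}|^2\le2m\,\Xi^2/h_V^2,\qquad\sigma_r^2\|K_{uu}G_{vv}\|_2\le C\sigma_r\Xi^2\sqrt m/h_U.\]
This settles $l=2$. For $l=3$, the remaining factor is $\sigma_rR_{uv}$, whose $\ell^2$ norm is at most $Ch_U$. For $l=4$, the remaining factors are bounded by $C\vartheta^2$, whose $\ell^2$ norm is at most $C\Xi^2$. Cauchy--Schwarz completes the first claim.

For the second claim, \eqref{eq:admissible} gives $|\partial^lF|\le C\vartheta^l$ at every symmetric matrix. Passing to $W+x\Delta$ changes the $2\times2$ matrix $\mathbf g=(u_a,v_b)^\sT G(u_a,v_b)$ into
\[\Big(I+x\sigma_r\,\mathbf g\big(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\big)\Big)^{-1}\mathbf g.\]
If $u_a,v_b\ne0$, we may rescale them by reciprocal factors so that $|G_{uu}|=|G_{vv}|$, without changing $\Delta$ or $\vartheta$. Then $\sigma_r\|\mathbf g\|\le\vartheta$ and $|x|\vartheta\le4L\sigma\le1/2$, so $\vartheta$ increases by a factor of at most $4$. Thus $\partial_*^lF\le C\vartheta^l$, and \eqref{eq:vartheta} gives the claim.
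\end{proof}

\subsection{Mean and concentration}

We use the following cumulant expansion \cite{LP}. If $\xi$ is standardized and $|\xi|\le L$, with cumulants $\kappa_l$, then
\[\Big|\E\,\xi\psi(\xi)-\sum_{l=1}^3\frac{\kappa_{l+1}}{l!}\E\psi^{(l)}(\xi)\Big|\le C\,\E|\xi|^5\sup_{|x|\le L}|\psi^{(4)}(x)|.\]
Differentiate $\E F$ in $t$. The terms with second derivatives cancel against those from Gaussian integration by parts. Since $|\kappa_3|$, $|\kappa_4|$ and $\E|\xi|^5$ are at most $CL^3$, Lemma \ref{lem:derivatives} gives
\[\Big|\frac d{dt}\E F\Big|\le CL^3\sum_r\E\big[\|\partial^3F\|_1+\|\partial^4F\|_1+\|\partial_*^5F\|_1\big]\le C\zeta\big(\sqrt{\E m}+1\big).\]
Taking $\varphi=e$, and using Proposition \ref{prop:gauss} at $t=0$, gives $\sup_t\E m\le C(\langle e\rangle+1)$. Taking $\varphi=f$ then gives, at $t=1$,
\begin{equation}\label{eq:mean}
|\E\Tr f(W)-\langle f\rangle|\le C\zeta\big(\sqrt{\langle e\rangle}+1\big).
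\end{equation}

Now let $t=1$. Let $F^{(\alpha)}$ be $F$ with the entry $\alpha=(r,a,b)$ resampled, and let $\mathcal V=\sum_\alpha\E'(F-F^{(\alpha)})^2$, where $\E'$ averages over the new entry. By \cite[Theorem 2]{BBLM}, $\|F-\E F\|_{L^q}\le C\sqrt q\,\|\sqrt{\mathcal V}\|_{L^q}$ for $q\ge2$. Taylor's formula gives
\[|F-F^{(\alpha)}|\le CL^3(|\partial F|+|\partial^2F|+\partial_*^3F),\]
so $\sqrt{\mathcal V}\le CL^3\sigma\Xi^4(\sqrt m+1)$ by Lemma \ref{lem:derivatives}. By H\"older's inequality,
\[\|F-\E F\|_{L^q}\le C\zeta\big(\|m\|_{L^q}^{1/2}+1\big).\]
For $\varphi=e$ we have $F=m$, so this gives $\|m\|_{L^q}\le C(\E m+1)\le C(\langle e\rangle+1)$. Substituting this bound in the case $\varphi=f$ and adding \eqref{eq:mean} proves Proposition \ref{prop:bounded}.\qed

\end{document}
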